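\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\TN}{TN}
\DeclareMathOperator{\im}{Im}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\title{Limits of tensor network states\\ need unbounded bond dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.6in}

\begin{abstract}
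Tensor network states of a given bond dimension form the image of a polynomial map, which need not be closed. On a ring, squaring the bond dimension captures every limit. We prove that on the square lattice no such repair exists: there are limits of projected entangled pair states of bond dimension two whose exact bond dimension tends to infinity with the size of the lattice. More generally, on a subgraph-closed class of graphs of bounded degree, the bond dimension of limits can be bounded independently of the graph if and only if the class has bounded treewidth. The proof uses Macaulay's theorem to obtain an obstruction which holds on the image but not on its closure.
\end{abstract}

\section{Introduction}

Many families of tensors are given by a polynomial parametrization, and passing to a limit may lead out of the family. Once this is known to happen, one wants to know by how much the family must be enlarged to contain its limits.

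We study this problem for the set $\TN(G,D)$ of tensor network states of bond dimension $D$ on a graph $G$. L.~Grasedyck asked whether this set is closed. It is closed for trees, but in general not for graphs with a cycle \cite{LQY}. Answering a related question of W.~Hackbusch, Harris, Micha{\l}ek and Sert\"oz \cite{HMS} found limits of site-independent states on a ring which cannot be represented with the same bond dimension, even by site-dependent tensors. On a ring, however, every limit lies in $\TN(G,D^2)$, whatever the number of sites. This leaves the following question.

\begin{question}\label{q:main}
On which families of graphs do limits of states of bounded bond dimension again have bounded bond dimension? Is this true on the square lattice?
\end{question}

Our answer comes from an elementary example. Take $N$ qubits in the state $0$, switch them to $1$ one at a time, and add up the $N+1$ configurations that occur. For four qubits switched in the order $2,4,1,3$ this gives
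\[
|0000\rangle+|0100\rangle+|0101\rangle+|1101\rangle+|1111\rangle .
\]
In general let $\pi(u)\in[N]=\{1,\dots,N\}$ be the time at which the qubit $u$ is switched, and call the resulting tensor the \emph{chain state} $T_\pi$. Write $|S\rangle$ for the configuration whose set of ones is $S$. A sum of $k$ distinct positive odd numbers is at least $k^2$, with equality only for the first $k$ of them. Hence
\begin{equation}\label{eq:curve}
T_\pi=\lim_{\eps\to0}\ \sum_S \eps^{E_\pi(S)}\,|S\rangle,
\qquad E_\pi(S)=\sum_{u\in S}\bigl(2\pi(u)-1\bigr)-|S|^2 .
\end{equation}
Now place the qubits on the lattice $[n]^d$ with $d\ge2$, where tensor network states are called \emph{projected entangled pair states} (PEPS). We will show that the bond dimension along the curve \eqref{eq:curve} is bounded independently of $n$ and $\pi$, while for almost all $\pi$ the bond dimension of the limit grows with $n$. This leads to our main result. Logarithms are taken to base two.

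\begin{theorem}\label{thm:main}
For every $d\ge2$ there is $c>0$ such that, for all large $n$, some state of $n^d$ qubits lies in $\overline{\TN([n]^d,2)}$ but in no $\TN([n]^d,D)$ with $D\le(\log\log n)^c$.
\end{theorem}

Among graphs of bounded degree, large grid minors are necessary for this behavior.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal G$ be a class of graphs of bounded degree which is closed under taking subgraphs.
\begin{enumerate}
\item If $\mathcal G$ has bounded treewidth, there is $c$ such that $\overline{\TN(G,D)}\subset\TN(G,D^c)$ for all $G\in\mathcal G$, all $D$ and all physical dimensions.
\item Otherwise, for every $D$ there is $G\in\mathcal G$ with $\overline{\TN(G,16)}\not\subset\TN(G,D)$, already for qubits.
\end{enumerate}
\end{theorem}

Barthel, Lu and Friesecke \cite{BLF} proved that PEPS of a fixed bond dimension do not in general form a closed set. The least $D$ with $T\in\overline{\TN(G,D)}$ was named the \emph{border bond dimension} of $T$ in \cite{CLVW}. Christandl, Gesmundo, Stilck Fran\c{c}a and Werner \cite{CGSW} ask how far it can be from the bond dimension. They point out the main difficulty: the usual lower bounds, such as ranks across cuts, are semicontinuous and so do not distinguish the two. A gap growing with the system was known when all local tensors are required to be equal, the example being the $W$ state on a ring \cite{PVWC,MS,CMS}. That gap disappears when the tensors may depend on the site. To our knowledge, Theorem \ref{thm:main} gives the first states of bounded border bond dimension and unbounded bond dimension with no restriction on the local tensors.

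The idea of the lower bound is the following. An exact representation of $T_\pi$ must record, in the tensors of each large block of sites, much of the order that $\pi$ induces on that block. We show that doing so at one length scale uses up half a parameter per site, and that these losses add up over well-separated scales. The bookkeeping is done with Hilbert functions. The estimate at a single scale is related to the linear algebra bound on zero-patterns in \cite{RBG}, and Macaulay's theorem carries it to the next scale.

We indicate what the results say in three settings.

\subsection{Physics}
States on the boundary of $\TN(G,D)$ have been proposed as a variational class \cite{CGSW}. On a ring, they are contained in the usual class with a larger constant bond dimension. By Theorem \ref{thm:main}, in two or more dimensions they are not. The obstruction is not a large amount of entanglement, since a chain state has Schmidt rank at most $N+1$ across every cut.

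\subsection{Statistics}
A network of nonnegative tensors is a graphical model with a hidden variable on each edge. Limits of distributions in a graphical model need not factor according to the graph \cite{GMS}. Our network for \eqref{eq:curve} is nonnegative for $\eps>0$. It shows that no bounded number of hidden states restores a factorization, even if complex potentials are allowed.

\subsection{Computational sciences}
In numerical work one can avoid a non-closed format by passing to a larger format which contains its closure. Theorem \ref{thm:dichotomy} determines when this can be done on the same graph with a bond dimension independent of the size of the graph. In that case a polynomial increase is enough.

\medskip
Section \ref{sec:prelim} fixes the notation. The general obstruction is proved in Section \ref{sec:hilbert} and applied to PEPS in Section \ref{sec:peps}. Section \ref{sec:graphs} treats other graphs, using a combinatorial statement proved in the Appendix.

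\section{Preliminaries}\label{sec:prelim}

We work over $\Cc$. Graphs are finite and may have parallel edges. For a set $X$ of vertices of $G$, we write $\partial X=\partial_GX$ for the set of edges with exactly one end in $X$.

\begin{definition}
Attach to each vertex $u$ of $G$ an index $x_u$ ranging over a finite set, whose size is the \emph{physical dimension} at $u$. The set $\TN(G,D)$ consists of the tensors
\[
T[x]=\sum_{\alpha\colon E(G)\to[D]}\ \prod_{u\in V(G)}A_u\bigl(x_u,\alpha|_{\partial\{u\}}\bigr),
\]
where the \emph{local tensors} $A_u$ are arbitrary complex functions of their arguments.
\end{definition}

This set is constructible, so its Euclidean and Zariski closures agree. For qubits we have $x_u\in\{0,1\}$, and we write $T[S]$ for $T[x]$, where $S=\{u: x_u=1\}$.

\subsection{From one graph to another}
Let $G$ and $H$ have the same vertex set. We write $G\preceq_cH$ if the ends of each edge of $G$ can be joined by a walk in $H$ so that every edge of $H$ is used at most $c$ times in total. If also $H\preceq_cG$, the graphs are \emph{$c$-equivalent}. These relations compose, with the constants multiplying. If $G\preceq_cH$, then $|\partial_GX|\le c|\partial_HX|$ for all $X$. When $H$ is a tree, $G\preceq_cH$ holds exactly when at most $c$ edges of $G$ join the two sides of each edge of $H$.

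Carrying each bond index along its walk by identity tensors shows that
\begin{equation}\label{eq:route}
G\preceq_cH\quad\Longrightarrow\quad\TN(G,D)\subset\TN(H,D^c).
\end{equation}

\section{Hilbert functions and images}\label{sec:hilbert}

In this section we consider a sequence of conditions on a point of an affine space, and show that for most choices no point satisfies all of them.

\subsection*{Growth of Hilbert functions}
For any subset $Y$ of an affine space, let $h_Y(M)$ be the dimension of the space of functions on $Y$ given by polynomials of degree at most $M$. Equivalently, if $\nu_M(A)$ is the vector of all monomials of degree at most $M$ evaluated at $A$, then $h_Y(M)$ is the dimension of the span of $\nu_M(Y)$. It is positive unless $Y$ is empty. We need the following case of Macaulay's bound \cite[Theorem 4.2.10]{BH}, applied to the coordinate ring of the projective closure of $Y$.

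\begin{theorem}[Macaulay]\label{thm:macaulay}
Let $x\ge0$ and $M\ge1$ be integers. If $h_Y(M)\le\binom{x+M}{M}$, then $h_Y(M')\le\binom{x+M'}{M'}$ for all $M'\ge M$.
\end{theorem}

Let $F$ be a matrix of polynomials. We write $\im F(A)$ for the column space of its value at $A$, and $\delta_\tau$ for the standard basis vector belonging to the row $\tau$.

\begin{lemma}\label{lem:split}
Suppose that $F$ has $\chi$ columns and entries of degree at most $m$. For a set $Y$ and a row $\tau$, put $Y_\tau=\{A\in Y:\delta_\tau\in\im F(A)\}$. Then for every $M$,
\[
\sum_\tau h_{Y_\tau}(M)\le\chi\cdot h_Y(M+m).
\]
\end{lemma}

\begin{proof}
Let $W$ be the span of the vectors $f(A)\otimes\nu_M(A)$, where $f$ is a column of $F$ and $A\in Y$. For fixed $f$, this vector is a linear function of $\nu_{M+m}(A)$. Hence $\dim W\le\chi\, h_Y(M+m)$. If $A\in Y_\tau$, then $\delta_\tau\otimes\nu_M(A)\in W$. So $W$ contains the direct sum, over all $\tau$, of the spaces $\delta_\tau\otimes\operatorname{span}\nu_M(Y_\tau)$.
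\end{proof}

\subsection{An obstruction from many scales}\label{sec:scales}

\begin{theorem}\label{thm:scales}
Let $p\ge2$ be an integer and $N$ a positive even integer. Put
\[
K=2p+1,\qquad s_j=2^{24p\cdot4^{j-1}}\quad(1\le j\le K).
\]
For each $j$, let $F_j$ be a matrix with at most $p^N$ columns whose entries are polynomials on $\Cc^{pN}$ of degree at most $s_jN$. Let $\tau_j$ be a random row of $F_j$ which takes at most $s_j^N$ values, each with probability at most $(\ee/s_j)^N$. The $\tau_j$ need not be independent.

Then, with probability at least $1-K2^{-N}$, there is no $A\in\Cc^{pN}$ such that $\delta_{\tau_j}\in\im F_j(A)$ for all $j$.
\end{theorem}

\begin{proof}
For a sequence $\sigma=(\sigma_1,\dots,\sigma_j)$ of possible values of $\tau_1,\dots,\tau_j$, let
\[
Y(\sigma)=\{A\in\Cc^{pN}:\delta_{\sigma_i}\in\im F_i(A)\text{ for all }i\le j\}.
\]
Put $x_j=(p-j/2)N$ for $0\le j\le2p$, and $s_0=0$. We call a sequence of length $j\le2p$ \emph{thin} if
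\[
h_{Y(\sigma)}(M)\le\binom{x_j+M}{M}\qquad\text{for all }M\ge s_jN.
\]
We call a sequence of length $K$ thin if $Y(\sigma)=\emptyset$. The empty sequence is thin. We must show that $(\tau_1,\dots,\tau_K)$ is thin with the stated probability.

Fix $1\le j\le K$ and a thin sequence $\sigma$ of length $j-1$. Write $s=s_j$, $M=sN$ and $x=x_{j-1}$. By Lemma \ref{lem:split},
\begin{equation}\label{eq:sum}
\sum_\tau h_{Y(\sigma,\tau)}(M)\le p^N\binom{x+2M}{2M}\le(p2^p)^N\binom{x+M}{M}.
\end{equation}
The second inequality uses $\binom{x+M}{M}=\prod_{i=1}^x(1+M/i)$ and $x\le pN$.

We claim that $\sigma$ has at most $(3p2^p\sqrt s)^N$ extensions $(\sigma,\tau)$ which are not thin. If $j=K$, then $x=0$ and each such extension contributes at least $1$ to \eqref{eq:sum}, which proves the claim. If $j\le2p$, then by Theorem \ref{thm:macaulay} each contributes more than $\binom{x-N/2+M}{M}$. The claim then follows from
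\[
\frac{\binom{x+M}{M}}{\binom{x-N/2+M}{M}}
=\prod_{i=x-N/2+1}^{x}\Bigl(1+\frac Mi\Bigr)
\le\binom{M+N/2}{N/2}\le\bigl(\ee(2s+1)\bigr)^{N/2}\le(3\sqrt s)^N.
\]

Since $s_{i+1}=s_i^4$, there are at most $\prod_{1\le i<j}s_i^N\le s^{N/3}$ sequences of length $j-1$. Any given sequence of length $j$ occurs with probability at most $(\ee/s)^N$. Therefore the probability that $(\tau_1,\dots,\tau_{j-1})$ is thin while $(\tau_1,\dots,\tau_j)$ is not is at most
\[
s^{N/3}\,(3p2^p\sqrt s)^N\,(\ee/s)^N=\bigl(3\ee\,p2^ps^{-1/6}\bigr)^N\le\bigl(3\ee\,p\,8^{-p}\bigr)^N\le2^{-N}.
\]
Summing over $j$ finishes the proof.
\end{proof}

\begin{remark}
The proof needs an actual point $A$ which satisfies all the conditions. It says nothing when $\delta_{\tau_j}$ lies only in a limit of the spaces $\im F_j(A_\eps)$. This is why it can separate an image from its closure.
\end{remark}

\section{Projected entangled pair states}\label{sec:peps}

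Fix $d\ge2$. Until Section \ref{sec:two}, let $n=2^h$ with $h\ge1$, let $\Lambda=[n]^d$ be the lattice with its nearest-neighbor edges, and put $N=n^d$. For a bijection $\pi\colon\Lambda\to[N]$ let
\[
I_k=\{u\in\Lambda:\pi(u)\le k\},\qquad\text{so that}\qquad T_\pi=\sum_{k=0}^N|I_k\rangle .
\]

\subsection{Chain states lie in the closure}
The only nonlocal part of \eqref{eq:curve} is the factor $\eps^{-|S|^2}$. We compute $|S|$ with a counter laid out like the H-tree of circuit design.

\begin{proposition}\label{prop:limit}
There is $D_0$, depending only on $d$, such that $T_\pi\in\overline{\TN(\Lambda,D_0)}$ for all $n=2^h$ and all $\pi$.
\end{proposition}

\begin{proof}
We describe a circuit whose gates sit at the sites and whose wires run along the edges. Put $q=2^d$. For $1\le j\le h$, tile $\Lambda$ by cubes of side $2^j$. The \emph{center} of the cube $\prod_i(2^ja_i,\,2^ja_i+2^j]$ is the site with coordinates $2^ja_i+2^{j-1}$, and we call it a center of level $j$. All its coordinates have $2$-adic valuation $j-1$. Every site $u$ is also a center of level $0$, and as such it holds the bit $x_u$.

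\emph{Counting.} A center of level $j$ receives the bits of the $q$ centers of level $j-1$ in its cube. Each bit travels along a shortest path which corrects one coordinate after another.

For $j<h$, the centers of level $j$ form a grid of mesh $2^j$. Choose a Hamiltonian path in this grid which ends at $z_j=(2^{j-1},\dots,2^{j-1})$, and pass along it a residue in $\{0,\dots,q-1\}$, starting with $0$. Each center adds the $q$ bits it has received to the residue. The sum is less than $2q$, so it equals $qb+\rho$ with $b\in\{0,1\}$ and $0\le\rho<q$. The center holds $b$ as its bit and passes on $\rho$. Let $r_j$ be the final residue, which is known at $z_j$. Let $r_h\le q$ be the sum of the bits received by the unique center $z_h$ of level $h$.

For $j<h$, the number of ones at level $j-1$ is $r_j$ plus $q$ times the number of ones at level $j$. Consequently $|S|=\sum_{j=1}^hq^{j-1}r_j$.

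\emph{Weights.} Copy $r_j$ from $z_j$ along a spanning tree of each of the two slices $\{u_1=2^{j-1}\}$ and $\{u_2=2^{j-1}\}$. For all $i,j\in[h]$, the site $(2^{i-1},2^{j-1},1,\dots,1)$ now knows $r_i$ and $r_j$. We give it the weight $\eps^{-q^{i+j-2}r_ir_j}$. In addition, every site $u$ gets the weight $\eps^{(2\pi(u)-1)x_u}$. The product of all weights is $\eps^{E_\pi(S)}$.

\emph{Bond dimension.} Along an edge, $d-1\ge1$ coordinates are constant. If the edge carries a bit to a center of level $j\ge2$, these coordinates have valuation $j-2$ or $j-1$. So an edge carries bits to centers of at most three levels, including level $1$, and at most $q$ bits for each level. If it carries a residue of level $j$, its constant coordinates have valuation $j-1$, so it carries at most one residue. Finally, it lies in at most two of the slices. Thus the wires on an edge have at most $D_0=2^{3q}q(q+1)^2$ joint values.

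Let the local tensor at a site be the product of its weights if the values on its wires obey its gates, and zero otherwise. For each $S$ exactly one assignment of values obeys all gates. Hence $\sum_S\eps^{E_\pi(S)}|S\rangle\in\TN(\Lambda,D_0)$ for $\eps\ne0$, and \eqref{eq:curve} completes the proof.
\end{proof}

\subsection{Chain states do not lie in the image}
We prove the lower bound for arbitrary boundary conditions. Give each site of $\Lambda$ all of its $2d$ edges in $\Zz^d$, including those which leave $\Lambda$. A \emph{PEPS with boundary} of bond dimension $D$ is a tensor
\[
T[x]=\sum_\alpha\beta\bigl(\alpha|_{\partial\Lambda}\bigr)\prod_{u\in\Lambda}A_u\bigl(x_u,\alpha|_{\partial\{u\}}\bigr),
\]
where $\alpha$ labels these edges by elements of $[D]$ and $\beta$ is an arbitrary function. Open and periodic boundary conditions are special cases.

\begin{theorem}\label{thm:chain}
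Let $\pi$ be uniformly random. With probability tending to $1$ as $n\to\infty$, no tensor whose support is exactly $\{I_0,\dots,I_N\}$ is a PEPS with boundary of bond dimension
\[
D\le\Bigl(\tfrac1{10}\log\log n\Bigr)^{1/(2d)}.
\]
\end{theorem}

\begin{proof}
It suffices to treat the largest such integer $D$. Put $p=\lfloor\frac15\log\log n\rfloor$ and assume $p\ge8$. A local tensor has $2D^{2d}\le p$ entries. After adding unused variables we may regard $A=(A_u)$ as a point of $\Cc^{pN}$. Take $K$ and $s_1,\dots,s_K$ as in Theorem \ref{thm:scales}. Since
\[
\log s_K=24p\cdot16^p\le32^p\le\log n,
\]
every $s_j$ divides $n$. Fix $j$, write $s=s_j$, and tile $\Lambda$ by $N/s^d$ cubes of side $s$, which we call blocks.

\emph{The matrices.} Contracting the local tensors of a block $B$ along its inner edges gives a matrix $\Phi_B(A)$. Its rows are indexed by subsets of $B$, its columns by labelings of the $2ds^{d-1}$ edges leaving $B$, and its entries have degree $s^d$ in $A$. For $i\in[s]$, let $\Phi_{B,i}$ consist of the rows indexed by subsets of size $is^{d-1}$. Define the Kronecker product
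\[
F_j=\bigotimes_B\bigotimes_{i=1}^s\Phi_{B,i}.
\]
It has $N/s^{d-1}$ factors. So its entries have degree $sN$, and it has $D^{2dN}\le p^N$ columns. It does not depend on $\pi$.

\emph{The random rows.} Let $S_{B,i}$ consist of the $is^{d-1}$ sites of $B$ with the smallest values of $\pi$, and let $\tau_j$ be the row $(S_{B,i})_{B,i}$ of $F_j$. It records an ordered partition of each block into $s$ equal parts, and it is uniformly distributed over all such data. With $\ell=s^d$, the number of partitions of one block satisfies
\[
\Bigl(\frac s\ee\Bigr)^\ell=\frac{(\ell/\ee)^\ell}{(\ell/s)^\ell}\le\frac{\ell!}{((\ell/s)!)^s}\le s^\ell .
\]
Hence $\tau_j$ takes between $(s/\ee)^N$ and $s^N$ values, as Theorem \ref{thm:scales} requires.

\emph{Exact representations.} Suppose that $A$ and $\beta$ represent a tensor $T$ with support $\{I_0,\dots,I_N\}$. Given $B$ and $i$, choose $k$ with $I_k\cap B=S_{B,i}$. Fixing the qubits outside $B$ shows that the vector
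\[
\bigl(T[S\cup(I_k\setminus B)]\bigr)_{S\subset B}
\]
lies in $\im\Phi_B(A)$. If $|S|=is^{d-1}$, the set $S\cup(I_k\setminus B)$ has $k$ elements. It therefore lies in the support of $T$ exactly when $S=S_{B,i}$. Restricting to these rows gives $\delta_{S_{B,i}}\in\im\Phi_{B,i}(A)$. Taking the tensor product over $B$ and $i$, we obtain $\delta_{\tau_j}\in\im F_j(A)$.

This holds for every $j$ with the same $A$. By Theorem \ref{thm:scales}, such an $A$ exists with probability at most $(2p+1)2^{-N}$.
\end{proof}

\subsection{Reduction to bond dimension two}\label{sec:two}
It remains to lower the constant $D_0$, which we do by refining the lattice.

\begin{lemma}\label{lem:two}
For all $d\ge2$ and $D_0$ there are an integer $g$ and a site of the cell $[g]^d$ with the following property. Let $T\in\TN([m]^d,D_0)$ be a state of qubits. Replace each site by a copy of the cell, keep its qubit at the chosen site, and put all other qubits in the state $|0\rangle$. The result lies in $\TN([gm]^d,2)$.
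\end{lemma}

\begin{proof}
Encode each bond index by $b=\lceil\log D_0\rceil$ bits. A local tensor becomes a function $f$ of $t=2db+1$ bits $\xi_1,\dots,\xi_t$. Consider a rectangular array with $t$ rows and one column for each $y\in\{0,1\}^t$. All horizontal edges of row $i$ carry $\xi_i$. In column $y$, the edge below row $i$ carries the truth value of $(\xi_1,\dots,\xi_i)=(y_1,\dots,y_i)$. The last vertex of the column contributes the factor $f(y)$ if $\xi=y$, and $1$ otherwise. This network has bond dimension two and contracts to $f(\xi)$. The physical bit is the physical index of the first vertex of its row, and the other bits enter their rows through dangling edges.

The underlying graph has degree at most four and does not depend on $f$. Draw it in a $d$-dimensional cube with axis-parallel polygonal edges which have rational corners and meet in only finitely many points. Let $b$ dangling edges end on each facet, in matching positions on opposite facets. After scaling, the edges become edge-disjoint paths in a cell $[g]^d$. We carry the bits along these paths by identity tensors, which is possible also where paths cross. On the outer boundary of $[gm]^d$ we fix the dangling bits to $0$.
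\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $D_0$ from Proposition \ref{prop:limit} and $g$ from Lemma \ref{lem:two}. Let $m$ be the largest power of two with $gm\le n$. Choose a chain state $T_\pi$ on $[m]^d$ satisfying the conclusion of Theorem \ref{thm:chain}. Spread it over $[gm]^d$ as in Lemma \ref{lem:two}, and put the remaining qubits of $[n]^d$ in the state $|0\rangle$. This operation is continuous, so the resulting state $T$ lies in $\overline{\TN([n]^d,2)}$.

Suppose that $T\in\TN([n]^d,D)$. Fix all added qubits to $0$, contract each cell to one site, and contract everything outside $[gm]^d$ to a boundary function. This exhibits $T_\pi$ as a PEPS with boundary of bond dimension $D^{g^{d-1}}$. Therefore
\[
D^{g^{d-1}}>\Bigl(\tfrac1{10}\log\log m\Bigr)^{1/(2d)}.
\]
As $m>n/(2g)$ and $g$ depends only on $d$, the theorem follows.
\end{proof}

\begin{remark}
The approximating networks are real, so Theorem \ref{thm:main} also holds over the real numbers. The same proof applies on the torus. The growth we obtain is very slow, and we do not know the true order of the largest bond dimension in $\overline{\TN([n]^d,2)}$.
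\end{remark}

\section{Other graphs}\label{sec:graphs}

If $F$ is a forest, then $\TN(F,D)$ is defined by upper bounds on the ranks of flattenings and is therefore closed \cite[Proposition 2]{BLF}. Together with \eqref{eq:route}, this gives the positive results.

\begin{example}
Let $G$ be a cycle and $P$ the path obtained by deleting one edge. Then $G\preceq_2P\preceq_1G$, and so $\overline{\TN(G,D)}\subset\TN(P,D^2)\subset\TN(G,D^2)$.
\end{example}

The same reasoning works for bounded treewidth, because of the following statement. The forest in it need not be a subgraph.

\begin{proposition}\label{prop:forest}
For all $\Delta$ and $w$ there is $c$ such that every graph of maximum degree at most $\Delta$ and treewidth at most $w$ is $c$-equivalent to a forest.
\end{proposition}

\begin{proof}
This is proved in Appendix \ref{app:trees}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
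In the first case, each $G\in\mathcal G$ is $c$-equivalent to a forest $F$, with $c$ independent of $G$. Hence $\overline{\TN(G,D)}\subset\TN(F,D^c)\subset\TN(G,D^{c^2})$.

In the second case we use the theorem of Robertson and Seymour \cite{RS} that graphs of sufficiently large treewidth contain $[n]^2$ as a minor. Since $\mathcal G$ is closed under subgraphs, for every $n$ it contains a graph $G$ of the following form: there are disjoint trees indexed by the sites of $[n]^2$, and exactly one further edge for each pair of adjacent sites, joining their trees.

Take the state $T$ on $[n]^2$ from Theorem \ref{thm:main}. Put each of its qubits at one vertex of the corresponding tree, and put all other qubits in the state $|0\rangle$. The edges of $[n]^2$ can be routed in $G$ using each edge at most four times, so this state lies in $\overline{\TN(G,16)}$. If it lies in $\TN(G,D)$, then fixing the added qubits to $0$ and contracting the trees gives $T\in\TN([n]^2,D)$. For fixed $D$ and large $n$ this is impossible.
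\end{proof}

\appendix

\section{Graphs of bounded treewidth}\label{app:trees}

Here we prove Proposition \ref{prop:forest}. The device used in Step 2 below, splitting the most frequent demand between two paths, is adapted from Boja\'nczyk and Pilipczuk \cite{BP}.

Consider a family of nonempty vertex sets of a graph, any two of which are nested or disjoint, which contains the whole vertex set and all singletons. Its members are called \emph{clusters}. The \emph{children} of a cluster are its maximal proper subclusters. We speak of a \emph{$(k,b)$-family} if every cluster $C$ with $|C|>1$ has $|\partial C|\le k$ and at most $b$ children. If moreover every cluster induces a connected subgraph, we speak of a \emph{$(k,b)$-hierarchy}.

\begin{lemma}\label{lem:components}
Let $H$ have a $(k,b)$-family and maximum degree at most $\Delta$, where $\Delta\ge k$. Then every component of $H$ has a $(k,b\Delta)$-hierarchy.
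\end{lemma}

\begin{proof}
Take the connected components of all clusters. They are nested or disjoint, and the components of a cluster $C$ have disjoint boundaries contained in $\partial C$. Let $X$ be one of the new sets with $|X|>1$, and let $C$ be the smallest cluster of which it is a component. The children of $X$ are components of children of $C$. Each has nonempty boundary, as $X$ is connected. So each child of $C$ supplies at most $\Delta$ of them.
\end{proof}

\begin{lemma}\label{lem:path}
Let $Q$ be a connected graph of maximum degree at most $c$, and let $P$ be a path in $Q$. Suppose that
\begin{enumerate}
\item $Q-E(P)$ is $c$-equivalent to a forest $F$, and
\item for each edge $e$ of $P$, the two components of $P-e$ can be separated in $Q$ by deleting at most $c$ edges.
\end{enumerate}
Then $Q$ is $c'$-equivalent to a tree, where $c'$ depends only on $c$.
\end{lemma}

\begin{proof}
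The forest $F$ has degree at most $c^2$, and $Q$ is $c$-equivalent to the edge-disjoint union $P\cup F$. Call the vertices of $P$ \emph{marked}. Every component of $F$ contains a marked vertex, and we root it at one. Let $F_0$ be the union of the paths from the marked vertices to their roots. A \emph{key} is a vertex which is marked or has at least two children in $F_0$.

Delete from $F$ the edge above each key which is not a root. The forest falls into \emph{pieces}, each containing exactly one key. Every vertex of $F_0$ which is not a key has exactly one child in $F_0$. So the piece of a key $v$ meets at most $\deg_Fv\le c^2$ deleted edges.

For each unmarked vertex of $F_0$, declare one of its children in $F_0$ to be the first. From an unmarked key $v$, step to another child in $F_0$, and then follow first children until a marked vertex $m(v)$ is reached. These paths are edge-disjoint, since only the initial edge of each leads to a child which is not first. For marked $v$ put $m(v)=v$. Let $R$ consist of $P$, the pieces, and a new edge joining $v$ to $m(v)$ for every unmarked key $v$. Then $R$ is a tree and $R\preceq_2P\cup F$.

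For the converse we must route the deleted edges in $R$. Let $xy$ be one of them, and let $v,v'$ be the keys of the pieces containing $x,y$. Use the route
\[
x\to v\to m(v)\to m(v')\to v'\to y,
\]
whose middle part runs along $P$. An edge of $R$ outside $P$ is used at most $c^2$ times. To bound the use of an edge $e$ of $P$, consider instead the walks
\[
m(v)\to v\to x\to y\to v'\to m(v')
\]
in $F$. Together they use each edge of $F$ at most $2c^2+1$ times. They therefore give walks in $Q$ using each edge at most $c(2c^2+1)$ times. The route of $xy$ uses $e$ only if $m(v)$ and $m(v')$ lie in different components of $P-e$. By the second hypothesis this happens at most $c^2(2c^2+1)$ times.
\end{proof}

\begin{proposition}\label{prop:hierarchy}
A graph $G$ of maximum degree at most $\Delta$ with a $(k,b)$-hierarchy is $c$-equivalent to a tree, where $c$ depends only on $k$, $b$ and $\Delta$.
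\end{proposition}

\begin{proof}
We use induction on $k$, for all $b$ and $\Delta$ at once. We may assume $\Delta\ge k$, so that every cluster has at most $\Delta$ boundary edges. The children of $V(G)$ are joined by at most $b\Delta$ edges, so trees for the children can be joined into a tree for $G$ at a bounded additional cost. It therefore suffices to treat $G[C]$ for clusters $C\ne V(G)$. If $k=0$, these are singletons, as $G$ is connected.

Let $k\ge1$. A \emph{port} of a cluster $C\ne V(G)$ is a vertex of $C$ incident to $\partial_GC$. There is at least one port, and there are at most $\Delta$.

\emph{Step 1: a quotient which is equivalent to a tree.} Let $|C|>1$, and let $a,a'$ be ports of $C$, possibly equal. Call a subcluster of $C$ \emph{essential} if it meets every path from $a$ to $a'$ in $G[C]$. The maximal subclusters which are inessential or singletons partition $C$, and we call them \emph{parts}. They are proper subsets of $C$, and $\{a\}$ and $\{a'\}$ are among them.

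Let $Q$ be obtained from $G[C]$ by contracting each part to a vertex. It has degree at most $\Delta$. The parts and the essential clusters form a $(k,b)$-hierarchy on $Q$. Since the parts are connected, every essential cluster meets every path from $a$ to $a'$ in $Q$. We claim that $Q$ is $c_0$-equivalent to a tree $R_Q$, where the integer $c_0$ depends only on $k$, $b$ and $\Delta$.

Choose a path $P$ from $a$ to $a'$ in $Q$ whose intersection with each cluster is empty or a subpath. To obtain one, take a path in the graph of children of $C$ and fill it in recursively inside each child. We check the hypotheses of Lemma \ref{lem:path}.

Let $C'$ be an essential cluster with $|C'|>1$. If $a\in C'$, some edge of $\partial_GC'$ leaves $C$ and is absent from $Q$. If $a\notin C'$, some edge of $\partial_GC'$ lies on $P$. Hence $Q-E(P)$ has a $(k-1,b)$-family. The first hypothesis follows from Lemma \ref{lem:components} and induction.

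Next let $e$ be an edge of $P$, and let $C'$ be the smallest cluster of $Q$ containing both its ends. It is essential. Delete the at most $b\Delta$ boundary edges of the children of $C'$. Suppose that some path still joins the two components of $P-e$. It lies inside one child or entirely outside $C'$. In the first case this child contains both ends of $e$, by the choice of $P$, which contradicts minimality. In the second case we extend the path along $P$ to $a$ and to $a'$. As $P\cap C'$ is a subpath containing $e$, the resulting walk avoids $C'$, which is impossible. This proves the second hypothesis, and with it the claim.

\emph{Step 2: assembling the trees.} Put $L=2\Delta^3c_0$. We prove the following by induction on $|C|$. Given a cluster $C\ne V(G)$, a port $r$ and a list of at most $L$ pairs of ports, there is a tree $R_C$ on $C$ such that:
\begin{enumerate}
\item[(i)] the edges of $R_C$ and the listed pairs can be routed together in $G[C]$, using each edge at most $L+c_0$ times;
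\item[(ii)] for each edge of $R_C$, the side $X$ which does not contain $r$ satisfies $|\partial_GX|\le c_0+\Delta$.
\end{enumerate}
This gives $R_C\preceq_{L+c_0}G[C]\preceq_{c_0+\Delta}R_C$, as required.

Singletons are trivial, so let $|C|>1$. Pad the list to length $L$ with copies of $(r,r)$. Some pair $(a,a')$ occurs at least $L/\Delta^2=2\Delta c_0$ times. Apply Step 1 to it. No inessential part separates $a$ from $a'$ in $Q$. By Menger's theorem, with capacity one on the inessential parts and two on all other vertices and edges, there are two paths from $a$ to $a'$ in $Q$ which share no inessential part.

Send $\Delta c_0$ copies of $(a,a')$ along each of these two paths, and join the remaining listed pairs by arbitrary paths in $Q$. Route the edges of $R_Q$ along paths in $Q$, using each edge at most $c_0$ times. At most $\Delta c_0$ of these last paths meet a given part. A part with more than one vertex is inessential, so in total it is met by at most $(L-\Delta c_0)+\Delta c_0=L$ paths.

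In each part $C'$ choose a port $r(C')$, taking $r(C')=r$ if $r\in C'$. Regard an edge $C'C''$ of $R_Q$ as joining $r(C')$ to $r(C'')$. Each of our paths which meets $C'$ now determines a pair of ports of $C'$: the vertex where it starts or enters, and the vertex where it ends or leaves. Apply the induction hypothesis to each part with more than one vertex, with these pairs and the port $r(C')$. Let $R_C$ be the union of the resulting trees and $R_Q$.

An edge between two parts is used at most $L+c_0$ times, and edges inside parts are covered by induction. This proves (i). For an edge of $R_Q$, at most $c_0$ edges of $\partial_GX$ lie in $Q$ and at most $\Delta$ leave $C$. For an edge of $R_{C'}$, the set $X$ is the side in $R_{C'}$ which avoids $r(C')$, because the rest of $R_C$ is attached at $r(C')$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forest}]
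Choose a rooted tree decomposition of width at most $w$ in which each node has at most two children. For a node $t$, let $V_t$ be the set of vertices which occur only in bags of the subtree rooted at $t$. Every neighbor of $V_t$ outside $V_t$ lies in the bag of $t$, so $|\partial V_t|\le\Delta(w+1)$. Moreover, $V_t$ consists of the sets belonging to the children of $t$ and at most $w+1$ further vertices. Hence the nonempty sets $V_t$ and the singletons form a $(\Delta(w+1),\,w+3)$-family. Apply Lemma \ref{lem:components}, with degree bound $\Delta(w+1)$, and then Proposition \ref{prop:hierarchy} to each component.
\end{proof}

\begin{thebibliography}{CGSW21}

\bibitem[BLF22]{BLF} T.~Barthel, J.~Lu and G.~Friesecke. On the closedness and geometry of tensor network state sets. \emph{Lett. Math. Phys.} 112, 2022. arXiv:2108.00031.

\bibitem[BP16]{BP} M.~Boja\'nczyk and M.~Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. In \emph{Proceedings of LICS}, 2016. arXiv:1605.03045.

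\bibitem[BH98]{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay rings}. Revised edition, Cambridge University Press, 1998.

\bibitem[CGSW21]{CGSW} M.~Christandl, F.~Gesmundo, D.~Stilck Fran\c{c}a and A.~H. Werner. Optimization at the boundary of the tensor network variety. \emph{Phys. Rev. B} 103, 2021. arXiv:2006.16963.

\bibitem[CLVW20]{CLVW} M.~Christandl, A.~Lucia, P.~Vrana and A.~H. Werner. Tensor network representations from the geometry of entangled states. \emph{SciPost Phys.} 9, 2020. arXiv:1809.08185.

\bibitem[CMS19]{CMS} A.~Czapli\'nski, M.~Micha{\l}ek and T.~Seynnaeve. Uniform matrix product states from an algebraic geometer's point of view. arXiv:1904.07563, 2019.

\bibitem[GMS06]{GMS} D.~Geiger, C.~Meek and B.~Sturmfels. On the toric algebra of graphical models. \emph{Ann. Statist.} 34, 2006.

\bibitem[HMS18]{HMS} C.~Harris, M.~Micha{\l}ek and E.~C. Sert\"oz. Computing images of polynomial maps. arXiv:1801.00827, 2018.

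\bibitem[LQY12]{LQY} J.~M. Landsberg, Y.~Qi and K.~Ye. On the geometry of tensor network states. \emph{Quantum Inf. Comput.} 12, 2012. arXiv:1105.4449.

\bibitem[MS19]{MS} M.~Micha{\l}ek and Y.~Shitov. Quantum version of Wielandt's inequality revisited. \emph{IEEE Trans. Inform. Theory} 65, 2019. arXiv:1809.04387.

\bibitem[PVWC07]{PVWC} D.~P\'erez-Garc\'ia, F.~Verstraete, M.~M. Wolf and J.~I. Cirac. Matrix product state representations. \emph{Quantum Inf. Comput.} 7, 2007.

\bibitem[RS86]{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.

\bibitem[RBG01]{RBG} L.~R\'onyai, L.~Babai and M.~K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14, 2001.

\end{thebibliography}

\end{document}
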